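\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\QDer}{QDer}
\DeclareMathOperator{\IAut}{IAut}
\DeclareMathOperator{\QAut}{QIAut}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\pt}{\partial}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[An acyclic complex and characteristic classes]{An acyclic complex and the $C_\infty$-characteristic classes of fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

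\begin{abstract}
We give a short proof of the theorem of Kajiura, Matsuyuki and Terashima on $C_\infty$-characteristic classes of fiber bundles. The idea is to differentiate a family of minimal models along the base and to take a primitive in an acyclic complex. One argument covers homologically trivial bundles and bundles with formal fiber, and it needs no splitting assumption.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we simplify the Chern--Weil theory for fiber bundles due to Kajiura, Matsuyuki and Terashima \cite{KMT}. Let $E\to B$ be a bundle whose fiber is a pointed closed manifold $X$. Let $(H,m)$ be a minimal $C_\infty$-model of $X$, and let $S$ be the image of the structure group in $\GL(H)$. From a fiberwise metric, they construct a chain map
\[\Psi:C^\bullet_{CE}(\QDer^+(H,m))^S\to A^\bullet(B)\]
whose effect on cohomology does not depend on the metric. They do this when $S$ is trivial \cite[Theorem 4.2]{KMT}, and when $X$ is formal and a certain inclusion of $S$-modules splits \cite[Theorem 4.4]{KMT}.

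Their proof starts from the decomposition theorem for $C_\infty$-algebras and deduces that quasi-isomorphisms have homotopy inverses. This makes a moduli space of minimal models into a torsor, which carries a Maurer--Cartan form. To pull the form back to $B$, they trivialize a principal bundle, by a different argument in each of the two cases. The second argument comes from the construction for fundamental groups in \cite{MT}, which extends work of Kawazumi \cite{Kaw}.

We replace these steps by one elementary lemma. A minimal model is a Maurer--Cartan element $x$ of a semidirect product of derivations and differential forms. The differential $d_x$ twisted by $x$ is acyclic, because to leading order it is the differential of the cone of a map $H\to A$ that chooses closed representatives. For a family of models we can therefore solve
\[\pt_ix=d_x\theta_i\]
in local coordinates on $B$. The derivation parts of the $\theta_i$ are the required connection, and its flatness follows from $\pt_i\pt_jx=\pt_j\pt_ix$. Suitable families are glued by a partition of unity. The only condition needed is that $S$ preserves $m$. Thus the two cases become one, and the splitting assumption disappears. No theorem of homotopical algebra is quoted in the proof, and the analytic input is Hodge theory.

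The tools have earlier sources. Our models are Chen's formal homology connections \cite{Chen,GLS}. Dolgushev, Hoffnung and Rogers \cite{DHR} and Rogers \cite{Rog}, using a construction of \cite{DW}, treat a transferred structure and its morphism as one Maurer--Cartan element in order to prove existence and uniqueness of homotopy transfer. Our Section 2 is an elementary version of this idea with parameters, and its induction is the usual one of deformation theory \cite{GM}. The closest work is that of Matsuyuki \cite{Mat}, who considers $S$-invariant Chen differentials and compares derivations with the twisted de Rham complex to compute the higher homotopy groups of the space of models. For the set of components, which is what $\Psi$ involves, he relies on homotopy inverses as in \cite{KMT}. Our connection is of Gauss--Manin type; see Navarro Aznar \cite{NA} for such connections in rational homotopy theory. What we add is the direct construction of $\Psi$ from the equation above, and its extension to every $S$-invariant $m$.

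The plan is the following. In Section 2 we prove the acyclicity, and in Section 3 we obtain the flat connection. In Subsection 4.1 we construct the characteristic classes. In Subsections 4.2 and 4.3 we check that our chain map is the one of \cite{KMT} and deduce the two theorems. In Section 5 we evaluate a class for a bundle with fiber $S^2\times S^3$.

\section{Minimal models and an acyclic complex}

Throughout, $X$ is a connected oriented closed manifold with base point $*$. We write $A$ for the kernel of the restriction $A^\bullet(X)\to A^\bullet(*)$ and $H$ for its cohomology. We fix a smooth bundle $E\to B$ with fiber $X$ whose structure group preserves $*$, and $S\subset\GL(H)$ is the image of that group. Degrees are cohomological, and the Koszul sign rule is in force.

\subsection{The semidirect product}
Let $\{e^i\}$ be a homogeneous basis of $H$. Let $W=H[1]^*$, with dual basis $\{w_i\}$ of degrees $|w_i|=1-|e^i|$, and put $\kappa=\sum e^i\otimes w_i$. Let $L=\prod_{n\ge1}L_n$ be the completed free graded Lie algebra on $W$, where $n$ is the bracket length. Its continuous derivations form the graded Lie algebra $\Der L=\prod_n\Hom(W,L_n)$. We set
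\[\fs(X):=\Der L\ltimes(A\ho L)=\prod_{n\ge1}\fs_n,\qquad \fs_n=\Hom(W,L_n)\oplus(A\otimes L_n).\]
Here $[D,\alpha]=D\alpha$, and the differential $d$ is the exterior derivative on $A\ho L$ and zero on $\Der L$. We write $y_n$ for the component of $y$ in $\fs_n$ and $\bar y\in\Der L$ for its \textbf{derivation part}. The map $y\mapsto\bar y$ is a Lie homomorphism.

Let $\fs=\fs(E)$ consist of the families $y(b)\in\fs(E_b)$, $b\in B$, all of whose components are smooth in $b$. All operations are fiberwise, and $\fs(X)$ is the case where $B$ is a point. The subspaces $F^n=\prod_{k\ge n}\fs_k$ are ideals. The subalgebra $\fs^+:=\{y;\ \bar y_1=0\}$ satisfies
\begin{equation}\label{filt}
[F^n\cap\fs^+,F^n\cap\fs^+]\subset F^{n+1}.
\end{equation}
It is pronilpotent: if $\Hom(W,L_n)$ has weight $n-1$ and $A\otimes L_n$ has weight $n$, then the bracket adds weights and $\fs^+$ is the part of positive weight.

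\begin{defi}
A \textbf{model} of $E$ is an element $x=\bar x+\omega\in\fs^+$ of degree $1$ such that
\[dx+\tfrac12[x,x]=0\]
and the closed form $\omega_1$ represents $\kappa$ on each fiber.
\end{defi}

\begin{rem}[Translation to $C_\infty$-algebras]\label{dict}
With $\delta=\bar x$, the equation says $\delta^2=0$ and $d\omega+\delta\omega+\frac12[\omega,\omega]=0$. This is the definition of a minimal $C_\infty$-model in dual form \cite{GLS}, \cite[Section 2]{Mat}. Indeed, $L$ is the space of functionals on the bar construction $BH$ that kill $1$ and all nontrivial shuffle products. So $\delta$ is the transpose of a minimal $C_\infty$-structure $m$ on $H$. The coefficients of $\omega_n$ are, up to suspension signs, the values of $\tau_n$ for a $C_\infty$-morphism $\tau:(H,m)\to A$ that induces the identity of $H$.
\end{rem}

For $x$ of degree $1$ we put $d_x=d+[x,-]$. If $x$ is a model, then $d_x^2=0$. The group of exponentials of the degree $0$ elements of $\fs^+$ acts on models by the usual gauge action
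\begin{equation}\label{gauge}
e^y\cdot x=x-\frac{e^{\ad y}-1}{\ad y}\,d_xy.
\end{equation}
Note that this changes $\omega_1$ by an exact form, and that the operator in front of $d_xy$ is invertible.

\subsection{Acyclicity}
A smooth family of exact forms on the fibers has a smooth family of primitives. To see this locally on $B$, apply $d^*G$, where $G$ is the Green operator of one fixed metric on $X$, and subtract the value at $*$ in degree $0$. Then use a partition of unity on $B$.

\begin{lem}\label{key}
Let $x=\bar x+\omega\in\fs^+$ have degree $1$, with $\omega_1$ closed and representing $\kappa$ on each fiber.
\begin{enumerate}
\item If $z\in F^n$ and $d_xz\in F^{n+1}$, then $z\equiv d_xy\pmod{F^{n+1}}$ for some $y\in\fs_n$.
\item If $y\in\fs$ and $(d_xy)_1$ is an exact form, then $y\in\fs^+$.
\end{enumerate}
\end{lem}

\begin{proof}
For homogeneous $D+\alpha\in\fs_n$ we have
\[d_x(D+\alpha)\equiv d\alpha-(-1)^{|D|}D\omega_1\pmod{F^{n+1}}.\]
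The closed form $D\omega_1$ has the class $\sum\pm e^i\otimes Dw_i$. Hence $D\mapsto[D\omega_1]$ is an isomorphism $\Hom(W,L_n)\to H\otimes L_n$. Its injectivity for $n=1$ gives (2).

In (1), write $z_n=D+\alpha$. Then $d\alpha=\pm D\omega_1$, so $D=0$ and $\alpha$ is closed. By surjectivity, $\alpha=d\beta-(-1)^{|D'|}D'\omega_1$ for some $D'$ and $\beta$. Take $y=D'+\beta$.
\end{proof}

\begin{prop}\label{acyclic}
Let $x$ be a model of $E$.
\begin{enumerate}
\item The complex $(\fs,d_x)$ is acyclic.
\item Every model $x'$ of $E$ equals $e^y\cdot x$ for some $y\in\fs^+$ of degree $0$.
\item If moreover $\bar x'=\bar x$, then $[\bar x,\bar y]=0$. Hence $e^{\rho y}\cdot x$ has derivation part $\bar x$ for every smooth function $\rho$ on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given a cocycle, subtract the coboundaries provided by Lemma \ref{key} for $n=1,2,\dots$ in turn. The sum of their primitives converges.

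(2) Suppose $z=x'-x\in F^n$. The two Maurer--Cartan equations and \eqref{filt} give $d_xz=-\frac12[z,z]\in F^{n+1}$. Choose $y^{(n)}\in\fs_n$ with $z\equiv d_xy^{(n)}$. It lies in $\fs^+$ because $z_1$ is exact. By \eqref{filt} and \eqref{gauge},
\[e^{-y^{(n)}}\cdot x\equiv x+d_xy^{(n)}\equiv x'\pmod{F^{n+1}}.\]
Replace $x$ by this model and repeat. The product $\cdots e^{-y^{(2)}}e^{-y^{(1)}}$ converges to the required $e^y$.

(3) The derivation part of \eqref{gauge} gives $\frac{e^{\ad\bar y}-1}{\ad\bar y}[\bar x,\bar y]=0$, and the operator is invertible.
\end{proof}

\begin{rem}[The model of a metric]\label{metric}
A fiberwise metric $g$ gives a model $x^g$ of $E$ as follows. Start with the harmonic representative $x=\omega_1$ of $\kappa$. Suppose $R=dx+\frac12[x,x]$ lies in $F^n$, $n\ge2$. Since $d_xR=0$, Lemma \ref{key} gives $R\equiv d_xy$, where we now choose primitives by the Green operators of $g$. Replacing $x$ by $x-y$ moves $R$ into $F^{n+1}$, and $x^g$ is the limit. It is smooth in $b$, because the harmonic projections and Green operators of a smooth family of Laplacians are smooth when the kernels have constant dimension \cite{KS}. This is Chen's recursion for the transferred minimal model used in \cite{KMT}. We shall use only that $x^g$ is a model of $E$.
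\end{rem}

\section{Derivation Lie algebras and the flat connection}

From now on we fix a model $x^0$ of $X$. Let $\delta$ be its derivation part and $m$ the corresponding $C_\infty$-structure. \emph{We assume that $S$ preserves $\delta$.} Then $\delta$ is defined on every fiber of $E$, independently of the local trivialization.

\begin{defi}
A \textbf{$\delta$-model} is a model $x$ with $\bar x=\delta$. We also set
\[\fz=\{D\in(\Der L)^0;\ D_1=0,\ [\delta,D]=0\},\qquad \fb=[\delta,(\Der L)^{-1}],\qquad \fq=\fz/\fb.\]
\end{defi}

The ideal $\fb\subset\fz$ is closed, being the image of a continuous linear map between products of finite-dimensional spaces. So $\fq$ is an inverse limit of finite-dimensional nilpotent Lie algebras, and $S$ acts on it. The negative transpose $D\mapsto-D^*$ identifies the Lie algebra $\QDer^+(H,m)$ of \cite[Section 3]{KMT} with $\fq$.

For a $\delta$-model $x$, the derivation part of $d_xy$ is $[\delta,\bar y]$. Thus acyclicity implies, on each fiber,
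\begin{equation}\label{inb}
|y|=0,\quad d_xy=0\quad\Longrightarrow\quad\bar y\in\fb.
\end{equation}

Let $x$ be a $\delta$-model of $E$. Trivialize $E$ over an open set $U$, so that $x$ becomes a smooth map $U\to\fs(X)$. For a tangent vector $v$ of $U$, differentiating the Maurer--Cartan equation gives $d_x(\pt_vx)=0$. So we can choose $\theta\in\fs(X)^0$ and define $\eta_x(v)$ by
\begin{equation}\label{eta}
\pt_vx=d_x\theta,\qquad \eta_x(v):=\bar\theta\bmod\fb.
\end{equation}

\begin{prop}\label{flat}
Formula \eqref{eta} defines a smooth $\fq$-valued $1$-form $\eta_x$ on $U$ with
\[d\eta_x+\tfrac12[\eta_x,\eta_x]=0.\]
A change of trivialization acts on $\eta_x$ through its locally constant image in $S$.
\end{prop}

\begin{proof}
The class of $\omega_1$ is constant, so $\pt_v\omega_1$ is exact and $\theta\in\fs^+$ by Lemma \ref{key}(2). Also $[\delta,\bar\theta]=\pt_v\delta=0$. Hence $\bar\theta\in\fz$. By \eqref{inb}, its class does not depend on the choice of $\theta$, and so it is linear in $v$.

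In local coordinates, Proposition \ref{acyclic}(1) gives smooth solutions of $\pt_ix=d_x\theta_i$. So $\eta_x$ is smooth. From $\pt_i(d_x\theta_j)=d_x\pt_i\theta_j+[d_x\theta_i,\theta_j]$ we get
\[0=\pt_i\pt_jx-\pt_j\pt_ix=d_x\bigl(\pt_i\theta_j-\pt_j\theta_i+[\theta_i,\theta_j]\bigr).\]
Flatness now follows from \eqref{inb}.

A constant change of trivialization is an automorphism of $\fs(X)$, and it acts on $\bar\theta$ through $S$. It remains to treat a change that is the identity at the foot of $v$. Near that point it acts trivially on $L$. So it adds to $\pt_vx$ the Lie derivative of $\omega$ along a vector field $\xi$ on $X$ with $\xi(*)=0$. We have $\iota_\xi\omega\in A\ho L$, and by Cartan's formula the added term is
\[d\iota_\xi\omega-\iota_\xi\bigl(\delta\omega+\tfrac12[\omega,\omega]\bigr)=d_x(\iota_\xi\omega).\]
Thus $\theta$ may be replaced by $\theta+\iota_\xi\omega$, which has the same derivation part.
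\end{proof}

\section{Construction of the characteristic classes}

\subsection{Construction from a $\delta$-model}

\begin{lem}\label{glue}
The bundle $E$ has a $\delta$-model.
\end{lem}

\begin{proof}
Over a trivializing open set, take the constant family $x^0$. Let $x$ and $x'$ be $\delta$-models over open sets $U$ and $U'$. By Proposition \ref{acyclic}, $x'=e^y\cdot x$ over $U\cap U'$. Take a partition of unity $(1-\rho,\rho)$ on $U\cup U'$ subordinate to $(U,U')$. The $\delta$-model $e^{\rho y}\cdot x$ over $U\cap U'$ extends to $U\cup U'$, by $x$ outside the support of $\rho$ and by $x'$ outside the support of $1-\rho$. It equals $x$ outside $U'$.

In this way, add the members of a countable locally finite trivializing cover one at a time. Near each point the model changes only finitely often.
\end{proof}

Let $C^\bullet_{CE}(\fq)$ be the exterior algebra on the continuous dual of $\fq$, with the differential determined by $(d_{CE}c)(D,D')=-c([D,D'])$ in degree $1$. (The opposite overall sign, written in \cite{KMT}, gives the same cohomology.) For a $\delta$-model $x$ and $c\in C^p_{CE}(\fq)$, put
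\[\Psi_x(c)(v_1,\dots,v_p)=c(\eta_x(v_1),\dots,\eta_x(v_p)).\]
By Proposition \ref{flat}, this is a chain map in each trivialization, and for $S$-invariant $c$ the local forms agree. We get a chain map
\[\Psi_x:C^\bullet_{CE}(\fq)^S\to A^\bullet(B).\]
By \eqref{eta} and the chain rule, it commutes with pulling back $(E,x)$ along smooth maps to $B$.

If $x'=e^y\cdot x$ is another $\delta$-model, then $e^{ty}\cdot x$ is a $\delta$-model of $E\times\R\to B\times\R$ by Proposition \ref{acyclic}(3). It restricts to $x$ at $t=0$ and to $x'$ at $t=1$, so $\Psi_x$ and $\Psi_{x'}$ are chain homotopic. We have proved the following.

\begin{thm}\label{main}
Let $E\to B$ be a smooth bundle with pointed fiber $X$, and let $(H,m)$ be a minimal $C_\infty$-model of $X$ such that $S$ preserves $m$. Then $E$ has $\delta$-models $x$, and the chain maps $\Psi_x$ all induce the same map
\[\Psi^\#:H^\bullet\bigl(C_{CE}(\QDer^+(H,m))^S\bigr)\to H^\bullet_{DR}(B).\]
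This map is natural under pullback of bundles.
\end{thm}

\subsection{Relation to the construction using the moduli space}
In \cite{KMT}, the connection comes from the set $Q(X,m)$ of $C_\infty$-homotopy classes of $\delta$-models of $X$. We now recover that description, again from Proposition \ref{acyclic}.

We first translate \cite[Definition 2.11]{KMT} as in Remark \ref{dict}. A bialgebra derivation over $\tau$ is freely determined by its component $BH\to A[1]$, which is an element of $A\ho L$ up to suspension. So a $C_\infty$-homotopy is a piecewise smooth path of $\delta$-models with
\[\dot x=d_x\lambda,\qquad \lambda(t)\in(A\ho L)^0.\]
Put $N=\exp\bigl((A\ho L)^0\bigr)$. Solving $\dot kk^{-1}=-\lambda$, $k(0)=1$, in $N$ by successive integration gives $x(t)=k(t)\cdot x(0)$. Conversely, $e^{t\lambda}\cdot x$ is a homotopy for constant $\lambda$. Hence $Q(X,m)$ is the set of $N$-orbits of $\delta$-models.

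Similarly, the automorphisms of $(H,m)$ with identity linear part transpose to $\exp\fz$, and a homotopy starting at the identity is a path $u(t)$ with $\dot uu^{-1}=[\delta,\zeta(t)]\in\fb$. The end points of such paths form $\exp\fb$. So the group $\QAut(H,m)$ of homotopy classes of these automorphisms transposes to $\exp\fz/\exp\fb$.

\begin{prop}\label{compare}
The group $\QAut(H,m)$ acts freely and transitively on $Q(X,m)$. For a $\delta$-model $x$ of $U\times X\to U$, the map $U\to Q(X,m)$, $b\mapsto[x(b)]$, is smooth and pulls the Maurer--Cartan form back to $\eta_x$.
\end{prop}

\begin{proof}
By Proposition \ref{acyclic}(2) and (3), the group $\exp\fz\ltimes N$ is transitive on the $\delta$-models of $X$. By \eqref{gauge} and acyclicity, the stabilizer of $x^0$ is $\exp(d_{x^0}\fs(X)^{-1})$. Its image in $\exp\fz$ is $\exp\fb$, which proves the first assertion.

The same proposition over $U$ gives $x=k\cdot x^0$ for a smooth map $k:U\to\exp\fz\ltimes N$. Let $u=f^*$ be the image of $k$ in $\exp\fz$. If $\tau$ is the $C_\infty$-morphism given by $x^0$, then $[x(b)]=[\tau\circ f(b)]$. This is smooth in $b$, and the Maurer--Cartan form pulls back to the class of $f^{-1}df$. On the other hand $\pt_vx=d_x(-(\pt_vk)k^{-1})$, so $\eta_x$ is the class of $-du\,u^{-1}=-(f^{-1}df)^*$.
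\end{proof}

\subsection{Homologically trivial bundles and formal fibers}
Let $g$ be a fiberwise metric, and let $\delta^g$ be the derivation part of $x^g$. The recipe of \cite[Subsection 4.2]{KMT} has two steps.

First, one chooses a smooth family $u$ of automorphisms of the free Lie algebras of the fibers, with identity linear part, such that $u\delta^gu^{-1}=\delta$. In \cite{KMT} it comes from the principal bundle $\IAut(BH)\to\mathcal C_\infty$ over the space of minimal structures: from a trivialization of its pullback to $B$ in the first case, and from an $S$-equivariant trivialization in the second. For us such a family always exists. Indeed, take a $\delta$-model by Lemma \ref{glue}, write it as $e^y\cdot x^g$, and put $u=e^{\bar y}$.

Second, one maps $B$ locally to $Q(X,m)$ by the $\delta$-model $u\cdot x^g$, and evaluates cochains on the pullback of the Maurer--Cartan form. By Proposition \ref{compare}, the resulting chain map is
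\[\Psi=\Psi_{u\cdot x^g}.\]
Finally, $S$ preserves every $m$ if it is trivial, and it always preserves the cup product. So Theorem \ref{main} gives Theorems 4.2 and 4.4 of \cite{KMT}, the latter without its splitting assumption.

\begin{thm}
Let $E\to B$ be a smooth bundle with pointed oriented closed fiber $X$. Assume one of the following.
\begin{enumerate}
\item The structure group acts trivially on $H$, and $(H,m)$ is any minimal $C_\infty$-model of $X$.
\item The fiber $X$ is formal, and $m$ is the cup product.
\end{enumerate}
Then the chain map $\Psi:C^\bullet_{CE}(\QDer^+(H,m))^S\to A^\bullet(B)$ is defined for every fiberwise metric. The induced map on cohomology depends neither on the metric nor on $u$.
\end{thm}

\section{Example with fiber $S^2\times S^3$}

We use \eqref{eta} to recover the nonzero class found in \cite[Section 5]{KMT}. Let $X=S^2\times S^3$, with base point $(p_0,1)$, and let $\alpha^0,\beta^0$ be volume forms of total volume $1$ on the two factors. Write $W=\langle w_1,w_2,w_4\rangle$ with $|w_i|=-i$. A model is
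\[x^0=\delta+\alpha^0w_1+\beta^0w_2+\alpha^0\beta^0w_4,\qquad \delta w_1=\delta w_2=0,\quad\delta w_4=-[w_1,w_2].\]
For $D\in\fz$, let $c(D)$ be the coefficient of $[w_1,w_1]$ in $Dw_2$. It vanishes on commutators for reasons of length. It vanishes on $\fb$, because $[\delta,\zeta]w_2=\delta\zeta w_2$ and the element $\zeta w_2$ of degree $-3$ does not involve $w_4$. So $c$ is a $1$-cocycle of $\fq$.

Let $\sigma:S^3\to SO(3)$ be the double cover and put $\varphi(p,q)=(\sigma(q)p,q)$. This diffeomorphism acts trivially on $H$. By Proposition \ref{acyclic}, there is a path $x(t)$ of $\delta$-models from $x^0$ to $\varphi^*x^0$, constant near $t=0,1$. It is a $\delta$-model of the mapping torus of $\varphi$ over $S^1$. Let $\alpha,\beta,\gamma$ be the coefficients of $w_1,w_2,[w_1,w_1]$ in $x(t)$. Solve $\dot x=d_x\theta$, and let $a,a'$ be the coefficients of $w_1,[w_1,w_1]$ in the form part of $\theta$. Comparing coefficients gives
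\[\dot\alpha=da,\qquad \dot\gamma=da'-\alpha\wedge a-c(\bar\theta)\beta.\]
Restrict to $\Sigma=\{p_0\}\times S^3$. There $\alpha=d\nu$ with $\nu(t)=\int_0^ta$, and $\int_\Sigma\beta=1$. Since $\gamma(0)=\gamma(1)=0$, we obtain
\[\int_{S^1}\Psi_x(c)=-\int_0^1\Bigl(\int_\Sigma d\nu\wedge\dot\nu\Bigr)dt=-\frac12\int_\Sigma\nu(1)\wedge d\nu(1).\]
The form $d\nu(1)$ is the pullback of $\alpha^0$ by the Hopf map $q\mapsto\sigma(q)p_0$. So the last integral is its Hopf invariant $\pm1$, by Whitehead's formula \cite{Wh}, and $\Psi^\#[c]\neq0$.

\end{document}
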